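\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Supercritical and subcritical symmetry breaking of two-dimensional solitons in a double-channel potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solitons of the two-dimensional (2D) self-focusing nonlinear Schr\"odinger equation in two parallel rectangular channels. On the basis of the variational approximation (VA) and simulations, their spontaneous symmetry breaking (SSB) has been regarded as subcritical. We prove, for the full 2D equation, that its type depends on the barrier between the channels. If the barrier is thin, the SSB is \textit{supercritical}. The ground state is symmetric up to a critical norm, whose asymptotic value we find. From there to the collapse threshold there are exactly two ground states, which split off continuously. If the barrier is broad, the SSB is \textit{subcritical}. We find the asymptotic position and curvature of the bifurcation, prove bistability, and show that the ground state loses its symmetry once, by a jump.
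\end{abstract}

\maketitle

\section{Introduction}

A nonlinear wave in a symmetric pair of traps may prefer one of them. Such self-trapping has been observed in Bose--Einstein condensates \cite{Albiez} and for solitons in dual-core optical fibers \cite{Nguyen}. A basic question about spontaneous symmetry breaking (SSB) is its type. In a supercritical bifurcation the asymmetry grows continuously with the norm. In a subcritical one the asymmetric branches first go backward, which allows bistability and abrupt switching.

In the one-dimensional (1D) model of the dual-core fiber, the bifurcation point is known exactly \cite{Wright}. The variational approximation (VA) and numerical solutions show that the bifurcation is weakly subcritical \cite{fiber,review}. Matuszewski, Malomed and Trippenbach \cite{MMT} introduced a two-dimensional (2D) model with two parallel channels. They predicted a subcritical SSB by the VA and supported the prediction by simulations. Subcriticality has since been treated as a characteristic property of this geometry \cite{Hung}. Supercritical bifurcations were obtained by adding a lattice along the channels \cite{lattice} or a rung across them \cite{Hung}.

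The rigorous results known to us concern other settings. They include the SSB in localized double wells \cite{Kirr}, and the concentration, symmetry breaking and local uniqueness of 2D ground states near collapse in confining traps \cite{GS,Guo}. For a single harmonic channel they include existence, stability and reduction to a lower dimension \cite{BBJV,Zhong}. These works do not determine the type of the SSB in the double channel.

Here we treat the model of Ref.~\cite{MMT} without approximation. For broad barriers we prove its prediction and correct its coefficients. For thin barriers we prove that the SSB is supercritical, with no lattice or rung. In both cases the symmetry of the ground state is determined at every norm. The closest precedent for the thin-barrier result is the approximate and numerical study of a 1D box split by a weak barrier \cite{box}. The 2D problem differs from it because the soliton's width is a soft degree of freedom. The answer then depends on an inequality for the Townes soliton, which we prove.

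Section II describes the model and the general properties of its ground states. Section III deals with thin barriers and ends with a comparison with the 1D box. Broad barriers are treated in Sec.~IV, and Sec.~V gives the conclusions. Each of Secs.~II--IV derives a result, stated in italics after its proof.

\section{The model}

\subsection{Equations and notation}

The model is \cite{MMT}
\begin{equation}
i\Psi_t+\tfrac12\nabla^2\Psi-U(x)\Psi+|\Psi|^2\Psi=0,
\end{equation}
with $U=-U_0$ for $\ell<|x|<R$ and $U=0$ elsewhere. Here $\ell=L/2$ and $R=\ell+D$, so the channels have width $D$ and the barrier has width $L$. The values $D,U_0>0$ are arbitrary and fixed. Setting $\Psi=2^{-1/2}e^{i\omega t/2}u(x,y)$, $V=2U$ and $V_0=2U_0$, we obtain
\begin{equation}
-\nabla^2u+Vu+\omega u=u^3. \label{stat}
\end{equation}
The norm, energy and asymmetry are
\begin{equation}
M=\int|u|^2,\qquad E=\int\left(|\nabla u|^2+V|u|^2-\tfrac12|u|^4\right),\qquad \nu=\frac1M\int \mathrm{sgn}(x)|u|^2 .
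\end{equation}
The norm of Ref.~\cite{MMT} is $n=M/2$. Let $e(M)$ be the infimum of $E$ over $H^1(\mathbb R^2)$ at fixed $M$. A \textit{ground state} is a minimizer. We write $\bar u(x,y)=u(-x,y)$ and call $u$ symmetric if $u=\bar u$. The symbol $\|\cdot\|$ is the $L^2$ norm, and $a\sim b$ means $a/b\to1$. Limits are taken along sequences, and we pass to subsequences without comment.

Let $\lambda_0\in(-V_0,0)$ and $\varphi_0>0$ be the lowest eigenvalue and normalized eigenfunction of $H=-\partial_x^2+V$. Let $\lambda_0+\gamma$ be the bottom of the spectrum of $H$ on odd functions, so that $0<\gamma<V_0$. We put
\[
g_0=\int\varphi_0^4\,dx,\qquad K(u)=\int\left[|\nabla u|^2+(V-\lambda_0)|u|^2\right]\ge0 .
\]

The Townes soliton $Q(r)$ is the positive decaying solution of
\begin{equation}
Q''+Q'/r=Q-Q^3. \label{Q}
\end{equation}
It has $Q'<0$ for $r>0$, and $Q\sim-Q'\sim\mathrm{const}\cdot r^{-1/2}e^{-r}$ at infinity. Its norm is $M_T=\int Q^2=\int|\nabla Q|^2=\frac12\int Q^4$. Put $z=Q/\sqrt{M_T}$ and $\delta=1-M/M_T$. We use three standard facts \cite{Weinstein,Kwong}.

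(T1) If $\|f\|=1$, then $\mathcal E_T(f)\equiv\|\nabla f\|^2-\frac12M_T\int|f|^4\ge0$. For $f\ge0$, equality holds only for the rescaled translates of $z$.

(T2) A sequence with $f\ge0$, $\|f\|=\|\nabla f\|=1$ and $\mathcal E_T(f)\to0$ converges to $z$ in $H^1$, up to translations.

(T3) The operator $-\nabla^2+1-3Q^2$ is coercive in $H^1$ on functions orthogonal to $Q$, $Q_x$, $Q_y$ and $Q+rQ'$.

\subsection{Ground states at any barrier width}

\textit{Existence.} We use concentration compactness \cite{CL}, as was done for a single channel in Ref.~\cite{BBJV}. For $M<M_T$, (T1) gives $E\ge\delta\|\nabla u\|^2+\int V|u|^2$, so minimizing sequences are bounded in $H^1$. The product of $\varphi_0(x)$ and the optimal sech profile in $y$ gives
\begin{equation}
e(M)\le\lambda_0M-g_0^2M^3/48. \label{trial}
\end{equation}
The ratio $e(M)/M$ is an infimum of affine functions of $M$, so it is concave, and its value at $M=0$ is $\lambda_0$. By Eq.~(\ref{trial}) it is strictly decreasing. Hence $e(M)<e(M')+e(M-M')$ for $0<M'<M$.

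Suppose that all $y$-shifts of a minimizing sequence tend weakly to zero. Then $\int|u|^4\to0$ on every strip $|x|<2a$. At an energy cost $O(a^{-2})+o(1)$, cut $u$ into a part in this strip and a part in $|x|>a>R$. In the limit, the first part has energy at least $\lambda_0$ times its norm. The second has nonnegative energy by (T1). For large $a$ this contradicts Eq.~(\ref{trial}).

Thus some shifts have a nonzero weak limit. The Brezis--Lieb lemma and the strict inequality above make the convergence strong in $H^1$. So ground states exist, and their set is orbitally stable \cite{CL}. The argument also covers $L=0$. For $M>M_T$ we have $e=-\infty$. For $M=M_T$ the infimum is $-V_0M$, and by (T1) it is not attained.

\textit{Shape.} If $u$ is a ground state, so is $|u|$, which is positive by the maximum principle. It follows that $u$ has constant phase. Following Lopes \cite{Lopes}, take the line $y=\mathrm{const}$ that halves the norm. Reflecting either half of $u$ gives a ground state, and this equals $u$ by unique continuation. From now on, ground states are taken positive and even in $y$, and are counted in this form. Evenness removes the need for shifts in compactness arguments.

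The difference $w=u-\bar u$ solves
\begin{equation}
(-\nabla^2+V+\omega)w=(u^2+u\bar u+\bar u^2)w. \label{w}
\end{equation}
The function equal to $\max(u,\bar u)$ for $x>0$ and $\min(u,\bar u)$ for $x<0$ has the same $M$ and $E$, so it is a ground state. Its difference function is $|w|$ in $x>0$. By the strong maximum principle, either $w\equiv0$ or $w$ has a strict sign in $x>0$. In particular, $u$ is symmetric exactly when $\nu=0$. Also, Eqs.~(\ref{stat}) and (\ref{trial}) give
\begin{equation}
(\omega+\lambda_0)M=\int u^4-K(u)>\lambda_0M-e(M)\ge g_0^2M^3/48. \label{freq}
\end{equation}

\textit{Small norms.} For any real $f$, Ladyzhenskaya's inequality gives
\begin{equation}
\int f^4\le\|f\|^2\|f_x\|\,\|f_y\|\le\|f\|^2\sqrt{K(f)\,[K(f)+V_0\|f\|^2]}. \label{Lad}
\end{equation}
A ground state has $2K(u)<\int u^4$. For $M\le1$ it follows that
\begin{equation}
K(u)\le V_0M^3/3,\qquad \int u^4\le2V_0M^3/3. \label{small}
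\end{equation}
Equations (\ref{w}) and (\ref{freq}) give $K(w)^2\le9\int u^4\int w^4$. Since $\|w\|^2\le K(w)/\gamma$, Eq.~(\ref{Lad}) gives $\int w^4\le K(w)^2\gamma^{-1}\sqrt{2V_0/\gamma}$. Therefore $w\ne0$ requires $6\sqrt2\,M^3(V_0/\gamma)^{3/2}\ge1$.

\textit{Larger norms.} Let $u$ be a symmetric ground state. Take $\chi=x/\ell$ in the barrier and $\chi=\mathrm{sgn}\,x$ outside it. By Eq.~(\ref{stat}),
\[
K(\chi u)+(\omega+\lambda_0)\|\chi u\|^2=\int\chi^2u^4+\int\chi'^2u^2 .
\]
As $\chi u$ is orthogonal to $u$, the second variation shows that the left side is at least $3\int\chi^2u^4$. Hence
\[
(\omega+\lambda_0)\|\chi u\|^2\le\tfrac32\int\chi'^2u^2\le6M/L^2 .
\]
Moreover, $-V_0\|\chi u\|^2\le\int Vu^2\le e(M)\le\lambda_0M$. Combining these bounds with Eq.~(\ref{freq}), we arrive at the following.

\medskip
\textbf{Result 1.} \textit{Ground states exist exactly for $0<M<M_T$ and form an orbitally stable set. All of them are}
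\begin{equation}
\text{symmetric if }M\le\frac13\sqrt{\frac{\gamma}{V_0}},\qquad
\text{asymmetric if }M>\frac{12}{g_0L}\sqrt{\frac{2V_0}{|\lambda_0|}}. \label{bounds}
\end{equation}

\section{The thin barrier}

\subsection{An inequality for the Townes soliton}

A thin barrier can displace the soliton only near the collapse threshold, where the profile is close to that of Townes. The bifurcation will be governed by
\begin{equation}
\rho(s)=\int z^2(s,y)\,dy,\qquad h(s)=-\frac{\rho'(s)}{2\tanh2s}. \label{h}
\end{equation}
The function $h$ is smooth, even and positive, and vanishes at infinity. We shall prove that
\begin{equation}
\frac{dh}{d(s^2)}<0\quad\text{for all }s\ge0,\qquad h(0)=\frac1{2M_T}\int_0^\infty Q^4\,dr. \label{mono}
\end{equation}

Put $P=-Q'/r>0$, $X=-rQ'/Q$, $Z=-rP'/P$ and $Q_0=Q(0)$. Equation (\ref{Q}) reads $X(2-Z)=r^2(Q^2-1)$. Differentiation gives
\begin{align}
rX'&=X(X+2-Z)=X^2+r^2(Q^2-1), \label{X}\\
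rZ'&=Z^2-2Z+2r^2+3X(2-Z). \label{Z}
\end{align}
As $r\to0$, $X\sim(Q_0^2-1)r^2/2$ and $Z\sim(3Q_0^2-1)r^2/4$.

\textit{(i) $X$ increases, and $X^2-X<r^2$.} The first property is classical \cite{Kwong}. The quantity $Q'^2-Q^2+Q^4/2$ decreases to zero, so $X^2>r^2(1-Q^2/2)$, and $X'>0$ by Eq.~(\ref{X}). Next let $d=X-r-\frac12$. Wherever $d\ge0$ we have $rd'>X^2-r^2-r>d^2$, which would make $d$ blow up at a finite $r$. Hence $0<X<r+\frac12$, which gives the second property.

\textit{(ii) $Q_0\ge2$.} This bound is also in Ref.~\cite{Qzero}, and we include a short proof. We have $Z>X$ near the origin. At a first zero of $Z-X$ we would have $r(Z-X)'=2(r^2+X-X^2)>0$, which is impossible. Thus $P/Q$ decreases, i.e., $\ln Q$ is convex in $r^2$. Therefore $Q(r)^2\le Q_0Q(\sqrt2r)$. Squaring and integrating over the plane gives $2M_T\le Q_0^2M_T/2$.

\textit{(iii) A lower bound for $X$.} Let $(0,r_1)$ be the maximal interval on which $X>r^2$. It is nonempty by (ii) and finite by (i). By (ii), $Z-2X<0$ near the origin. The identity
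\[
r(Z-2X)'=(Z-2X)(X+Z-2)+2(r^2-X)
\]
keeps this sign on $(0,r_1)$. There $rX'>X(2-X)$, that is, $(r^2/X)'<r$. So $r^2/X\le\frac23+\frac12r^2$ on this interval, and in particular $r_1^2\ge\frac23$. As $X$ increases,
\begin{equation}
X\ge\min\left\{\frac{6r^2}{4+3r^2},\ \frac23\right\}\quad\text{for all }r. \label{Xlow}
\end{equation}

\textit{(iv) $X+Z>\sigma\equiv12r^2/(3+4r^2)$.} This holds near the origin, since $(5Q_0^2-3)/4>4$. At a first point of equality, Eqs.~(\ref{X}) and (\ref{Z}) and $r\sigma'=2\sigma-\frac23\sigma^2$ give
\[
r(X+Z-\sigma)'=6\left(X-\frac\sigma2\right)^2+\frac{\sigma^2}6+(10X+2r^2-4\sigma).
\]
The last bracket is positive by Eq.~(\ref{Xlow}), because
\[
\frac{60}{4+3r^2}+2>\frac{48}{3+4r^2},\qquad 4\sigma-2r^2\le\frac{27}2-6\sqrt2<\frac{20}3 .
\]
A positive derivative at the first point of equality is impossible, so (iv) follows. It says that $\Gamma(r)=(3+4r^2)^{3/2}QP$ has $\Gamma'<0$ for $r>0$.

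Now $-M_T\rho'(s)=2s\int QP\,dy$, where $r^2=s^2+y^2$. The substitution $y=\frac12t\sqrt{3+4s^2}$ yields
\[
h(s)=\frac{s\coth2s}{2M_T(3+4s^2)}\int_{-\infty}^{\infty}
\Gamma\left(\sqrt{s^2(1+t^2)+\tfrac34t^2}\right)\frac{dt}{(1+t^2)^{3/2}} .
\]
The integral has a negative derivative with respect to $s^2$, also at $s=0$. The prefactor is nonincreasing. Indeed, with $\xi=4s^2$, the function $2s\coth2s=1+\sum_{m\ge1}2\xi/(\xi+m^2\pi^2)$ is concave in $\xi$, and it is divided by a multiple of its tangent line $1+\xi/3$. This proves the inequality in Eq.~(\ref{mono}).

Finally, multiply Eq.~(\ref{Q}) by $Q$ and by $rQ'$, and integrate in $dr$:
\[
\int_0^\infty(Q'^2+Q^2+QP)\,dr=\int_0^\infty Q^4dr=2\int_0^\infty(Q'^2+Q^2)\,dr .
\]
Since $M_Th(0)=\int_0^\infty QP\,dr$, this gives the value of $h(0)$.

\subsection{Exact reduction to width and position}

Let $\delta\to0$ with $L$ bounded. In terms of $f=u/\sqrt M$ and $W=V+V_0\ge0$, ground states minimize
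\begin{equation}
\mathcal E(f)=\mathcal E_T(f)+\frac{\delta M_T}2\int f^4+\int Wf^2,\qquad\|f\|=1. \label{calE}
\end{equation}
For $z_{k,s}=kz(kx-s,ky)$ this equals $\delta k^2+I$. Here $I=A+B$, and the outer walls and the barrier contribute
\begin{equation}
A=V_0[T(kR-s)+T(kR+s)],\qquad B=V_0\int_{s-k\ell}^{s+k\ell}\rho,\qquad T(t)\equiv\int_t^\infty\rho .
\end{equation}
By Eq.~(\ref{Q}), $Q^{(m)}/Q\to(-1)^m$ at infinity, and every partial derivative of $z$ is bounded by a multiple of $z$. For large $t$ the integral $\rho(t)$ is concentrated at $|y|=o(t)$. Consequently
\begin{equation}
\rho^{(m)}(t)/\rho(t)\to(-2)^m,\qquad T^{(m)}(t)/T(t)\to(-2)^m\qquad(t\to\infty). \label{tail}
\end{equation}

We first show concentration, as in Ref.~\cite{GS}. A trial function $z_{k,s}$ centered in one channel, with $k=\delta^{-1/4}$, shows that $\min\mathcal E\to0$. So for ground states all three nonnegative terms in Eq.~(\ref{calE}) tend to zero. The norm inside the channels is at most $2D\|f_x\|$, so $\|\nabla f\|$ is bounded below. By (T2), $f-z_{k,s}\to0$ for suitable $(k,s)$, in the norm $\|\psi\|_k^2=\|\psi\|^2+k^{-2}\|\nabla\psi\|^2$. Therefore
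\begin{equation}
\delta k^2\to0,\qquad I\to0,\qquad kR-|s|\to\infty. \label{conc}
\end{equation}

Choose $z_{k,s}$ to be the member of the family nearest to $f$ in $L^2$. It is unique in a small tubular neighborhood of the family, whose size is uniform by invariance under scaling and translation. Then $f=(z_{k,s}+\psi)/\|z_{k,s}+\psi\|$ with $\|\psi\|_k\to0$. The function $\psi$ is even in $y$ and orthogonal to $z_{k,s}$, $\partial_kz_{k,s}$ and $\partial_sz_{k,s}$. Define $F(k,s)$ as the minimum of $\mathcal E$ over all such $\psi$ in a small fixed ball. This is a Lyapunov--Schmidt reduction \cite{FW}. We need its error to be small relative to the exponentially small term $A$.

Fix $(k_0,s_0)$ with $k_0$ large, and rescale so that $z_{k_0,s_0}$ becomes $z$. Then $z_{k,s}$ becomes $z_a$ with $a=(k/k_0,\,s-ks_0/k_0)$. In $k_0^{-2}\mathcal E$ the first two terms of Eq.~(\ref{calE}) keep their form, and the third becomes
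\[
\frac{\int(\zeta z_a+2\zeta\psi+\tilde W\psi^2)}{1+\|\psi\|^2},\qquad
\zeta=\tilde Wz_a,\qquad 0\le\tilde W\le V_0k_0^{-2}.
\]
Identify the spaces of $\psi$ for nearby $a$ by orthogonal projection. Regard $a$, $\delta$, $\zeta\in L^2$ and $\tilde W\in L^\infty$ as independent parameters. We then have a single smooth functional, independent of $L$, $k_0$ and $s_0$.

By (T3), this functional is uniformly convex in $\psi$ when $\psi$, $\delta$, $\zeta$ and $\tilde W$ are small. Its minimizer is unique and is smooth in the parameters. The minimizer vanishes whenever $(\delta,\zeta)=0$, for all small $\tilde W$. Hence the minimum differs from the value at $\psi=0$ by a smooth function that vanishes to second order at $(\delta,\zeta)=0$.

Let $\partial$ be any product of the operators $\partial_k$, $\partial_s$ and $\delta\partial_\delta$, and let $|s|\le kR$. The derivatives of $a$ are bounded, and $|\partial z_{k,s}|\le C(1+r)^mz_{k,s}$ for some $m$. In $\int W|\partial z_{k,s}|^2$, the disk $r\le4R$ contributes at most $CI$. Its exterior contributes $O(e^{-5kR})$, while $I\ge V_0T(kR)\ge ce^{-3kR}$. Thus $\|\partial\zeta\|^2\le Ck^{-4}I$, and the chain rule gives
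\begin{equation}
F=\delta k^2+A+B+\mathcal R,\qquad|\partial\mathcal R|\le C(\delta^2k^2+k^{-2}I),\qquad
\|\partial(f_{k,s}-z_{k,s})\|\le C(\delta+k^{-2}). \label{F}
\end{equation}
Here $f_{k,s}$ is the function at which $F(k,s)$ is attained.

The function $F$ is even in $s$. Ground states correspond one-to-one to its global minimum points, and the symmetric ones to $s=0$. The other critical points of $F$ also give solutions of Eq.~(\ref{stat}). Indeed, the $a$-derivatives of $f_{k,s}$ are close to those of $z_a$, so together with the variations of $\psi$ they span the tangent space of the constraint.

\subsection{The supercritical bifurcation}

Put
\[
\eta=\frac{\delta}{V_0LD},\qquad\Lambda=\frac{\delta k}D=\eta V_0kL,
\]
and consider ground states with $s\ge0$ as $\delta\to0$. If $s-k\ell$ stays bounded above, $B\to0$ forces $kL\to0$ and bounded $s$. There are therefore two cases.

\textit{(a) The soliton leaves the barrier: $s-k\ell\to\infty$.} Use the coordinates $t_1=kR-s$ and $t_2=s-k\ell$. Both tend to infinity, and $k=(t_1+t_2)/D$. The term $T(kR+s)$ is negligible relative to $T(t_1)$, together with its derivatives. In $B=V_0\int_{t_2}^{t_2+kL}\rho$, derivatives acting through $k$ are $O(B/k)$, because $\rho$ decreases. By Eqs.~(\ref{tail})--(\ref{F}), up to errors $o(\Lambda+I)$,
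\[
\partial_{t_1}F=2\Lambda-2A,\qquad\partial_{t_2}F=2\Lambda-2B,\qquad\mathrm{Hess}\,F=\mathrm{diag}(4A,4B).
\]
At a minimum point, $A\sim B\sim\Lambda$. Since $B\le V_0kL\rho(t_2)$, this case requires $\eta\to0$.

Suppose that there are two such minimum points with the same $L$ and $\delta$, the second marked by primes. As $\min F\sim\delta k^2$, we have $k'\sim k$, so $A'\sim A$ and $B'\sim B$. At fixed $t_2$, $B$ increases with $k$ and $B/k$ decreases. Replacing $k'$ by $k$ therefore changes $B'$ by a factor $1+o(1)$. Equation (\ref{tail}) now gives $t_1'-t_1\to0$ and $t_2'-t_2\to0$. The Hessian is positive definite on the segment joining the two points, so they coincide.

\textit{(b) The soliton overlaps the barrier: $kL\to0$ and $s\to s_*<\infty$.} Now $L\to0$ and $R\to D$. We have $\partial_kA\sim-2DA$, $\partial_kB=O(L)$ and $\partial_s^mB/(V_0kL)\to\rho^{(m)}(s_*)$. The equation $\partial_kF=0$ gives
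\begin{equation}
A/(V_0kL)=\eta\,[1+o(1)]+o(1). \label{bal}
\end{equation}
If $\eta\to0$, the $s$-derivatives of $F/(V_0kL)$ tend to those of $\rho$. Then $\rho'(s_*)=0$ and $\rho''(s_*)\ge0$, which is impossible since $h>0$. So case (a) occurs exactly when $\eta\to0$.

If $\eta\to\infty$, then $\partial_s^2F\sim4A>0$ at the given $k$, uniformly for bounded $s$. Since $F$ is even, $s=0$.

It remains to consider $\eta$ in a compact subset of $(0,\infty)$. Define $k_L$ by $2T(k_LR)=k_LL$, so that $k_L\sim\ln(1/L)/(2D)$. By Eqs.~(\ref{tail}) and (\ref{bal}), $\tau=R(k-k_L)$ is bounded. Equations (\ref{tail}) and (\ref{F}) show that
\begin{equation}
G_L(\tau,s,\eta)\equiv\frac{F-\delta k_L^2}{V_0Lk_L}\ \longrightarrow\ 2\eta\tau+e^{-2\tau}\cosh2s+\rho(s) \label{G}
\end{equation}
as $L\to0$, with all derivatives, uniformly on compact sets.

The limit is strictly convex in $\tau$, with its minimum at $e^{-2\tau}\cosh2s=\eta$. On any sufficiently large fixed box we can therefore solve $\partial_\tau G_L=0$ uniquely for $\tau$. What remains is
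\[
\partial_sG_L=2\tanh2s\,[\eta-h(s)+o(1)]=0 .
\]
The $o(1)$ term is smooth, even in $s$, and small with its derivatives. The bracket vanishes on a curve $\eta=h_L(s)$, where $h_L$ is even and tends to $h$ with all derivatives. By Eq.~(\ref{mono}), $h_L''(0)<0$, and $h_L'(s)<0$ for $s>0$ in the box.

For $\eta\ge h_L(0)$ the only critical point has $s=0$. For $\eta<h_L(0)$ that point is a saddle, and there is at most one critical point with $s>0$. Define $M_c$ by $\eta=h_L(0)$. On the asymmetric branch,
\begin{equation}
M-M_c=M_TV_0LD\,[h_L(0)-h_L(s)]>0 .
\end{equation}
Along it, $\nu$ is odd in $s$ and, by Eq.~(\ref{F}), tends to $\int_{-s}^s\rho$ with all derivatives.

Every sequence with $L,\delta\to0$ has a subsequence of one of the kinds just treated. Hence there is $\delta_0>0$ such that, for small $L$ and $\delta<\delta_0$, the ground states are symmetric if $M\le M_c$ and form one asymmetric pair if $M>M_c$.

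Finally, we exclude asymmetric ground states with $\delta\ge\delta_0$ and $L\to0$. The gap $\gamma$ has a positive limit, so by Eq.~(\ref{bounds}) we may assume that $M$ has a limit in $(0,M_T)$. Setting $L=0$ changes $\int Vu^2$ by $O(L)\|u\|_{H^1}^2$. The states thus form a minimizing sequence for $L=0$, and converge in $H^1$ to a positive function.

Rescale $w=u-\bar u$ so that $\|w\|_{H^1}=1$ and $w>0$ in $x>0$. Since $w$ is odd, $K(w)$ is bounded below. Equations (\ref{w}) and (\ref{freq}) then show that the weak limit of $w$ is nonzero. By the maximum principle it is positive in $x>0$. Multiplying Eq.~(\ref{stat}) by $u_x$ gives the balance of forces $\int Vuu_x=0$, that is,
\[
\int w\,(u+\bar u)\big|_{x=R}\,dy=\int w\,(u+\bar u)\big|_{x=\ell}\,dy .
\]
The left side has a positive limit. The right side is $O(\sqrt\ell)$, because $w=0$ at $x=0$. This is a contradiction.

Continuity of the asymmetric pair in $M$ follows from its uniqueness and the compactness of minimizing sequences. We have thus proved the main result.

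\medskip
\textbf{Result 2.} \textit{There is $L_0(D,U_0)>0$ such that, for $0<L<L_0$, there is a norm $M_c<M_T$ with the following properties. For $M\le M_c$ all ground states are symmetric. For $M_c<M<M_T$ there are exactly two, which are asymmetric mirror images and depend continuously on $M$. They leave the unique ground state at $M_c$ through a supercritical pitchfork, $M-M_c=C_L\nu^2+O(\nu^4)$ with $C_L>0$. As $L\to0$,}
\begin{equation}
M_T-M_c\sim U_0LD\int_0^\infty Q^4(r)\,dr, \label{Mc}
\end{equation}
\textit{and the bifurcation diagram tends to the parameter-free curve}
\begin{equation}
\frac{1-M/M_T}{2U_0LD}=h(s),\qquad\nu=\int_{-s}^s\rho,\qquad-\infty<s<\infty.
\end{equation}

Case (a) applies to fixed $L$ as well. At every barrier width, therefore, there are exactly two ground states when $M$ is close enough to $M_T$.

\subsection{Comparison with the one-dimensional split box}

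For a narrow 1D soliton in a split box \cite{box}, the norm fixes the width, and the walls exert a restoring force proportional to $\sinh2s$. In 2D the soliton shrinks as it approaches a wall. Eliminating $\tau$ from Eq.~(\ref{G}) turns the wall energy into $\eta\ln\cosh2s$, so the force saturates. This favors a jump, and the outcome depends on the soliton's shape.

For example, inserting the 1D density $\rho=\frac12\mathrm{sech}^2s$ into Eq.~(\ref{h}) gives $h=\frac14(1-\tanh^4s)$. This is exactly marginal, with $h''(0)=0$. So Eq.~(\ref{mono}) does not follow from the bell shape and the decay rate alone.

\section{The broad barrier}

\subsection{The subcritical bifurcation}

Let $-\alpha^2$ and $\phi>0$ be the lowest eigenvalue and normalized eigenfunction for one channel centered at the origin, and put $g=\int\phi^4dx$. We use the standard facts on distant wells \cite{Harrell}. As $L\to\infty$, $\lambda_0\to-\alpha^2$, and $\gamma$ is of order $e^{-\alpha L}$. The two lowest eigenfunctions are
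\[
\varphi_{0,1}=[\phi(x-x_0)\pm\phi(x+x_0)]/\sqrt2+o(1)\quad\text{in }H^1,\qquad x_0=(L+D)/2 .
\]
The rest of the spectrum stays a fixed distance above $\lambda_0$.

Set $\epsilon^2=\omega+\lambda_0$, and
\begin{equation}
u=\epsilon\sqrt{2/g}\;v(x,Y),\qquad Y=\epsilon y,\qquad b=\gamma/\epsilon^2,\qquad
v=p(Y)\varphi_0+q(Y)\varphi_1+\psi. \label{scale}
\end{equation}
Here $\psi=\Pi v$, where $\Pi$ projects out $\varphi_0$ and $\varphi_1$. We keep $b$ in a compact subset of $(0,\infty)$, so that $\epsilon\to0$. Equation (\ref{stat}) becomes
\[
\mathcal Av=(2/g)v^3,\qquad\mathcal A=1-\partial_Y^2+\epsilon^{-2}(H-\lambda_0).
\]

By the spectral gap, $\mathcal A^{-1}\Pi$ has norm $O(\epsilon)$ from $L^2$ to $H^1$. So do its $b$-derivatives, since $\epsilon^{-2}(H-\lambda_0)\mathcal A^{-1}$ has norm at most 1 in $L^2$. The map $v\mapsto v^3$ is a bounded polynomial from $H^1$ to $L^2$. The contraction principle therefore determines $\psi(p,q,b)$, which is $O(\epsilon)$ in $H^1$ with all derivatives, uniformly on bounded sets.

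The integrals of $\varphi_0^4$, $\varphi_1^4$ and $\varphi_0^2\varphi_1^2$ tend to $g/2$. So the equations for $p$ and $q$, as maps from $H^1$ to $H^{-1}$, converge in the same sense to
\begin{equation}
-p''+p=p^3+3pq^2,\qquad-q''+(1+b)q=q^3+3p^2q. \label{pq}
\end{equation}
For every $L$ they are invariant under $q\to-q$. System (\ref{pq}) is the dual-core fiber model for the fields $p\pm q$. Its bifurcation point \cite{Wright} and direction \cite{fiber} are known. To carry them over to 2D we need the expansion below.

We work with functions even in $Y$ and put $S=\mathrm{sech}\,Y$. At the symmetric solution $(\sqrt2S,0)$, the linearization consists of $\mathcal L=-\partial_Y^2+1-6S^2$ and $\mathcal L+b$. The spectrum of $\mathcal L$ is $\{-3,0\}\cup[1,\infty)$, with eigenfunctions $S^2$ and $S'$. The symmetric solution is therefore nondegenerate, except for a simple crossing at $b=3$.

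On the bifurcating branch let $q=\theta S^2+O(\theta^3)$ and $b=3+b_2\theta^2+O(\theta^4)$. The identity $\mathcal L(S^3-2S)=6S^5$ gives
\[
p=\sqrt2S+\theta^2(S^3-2S)/\sqrt2+O(\theta^4).
\]
Solvability at order $\theta^3$ requires $b_2\int S^4=7\int S^8-12\int S^6$. These three integrals equal $4/3$, $32/35$ and $16/15$. Hence
\begin{equation}
b=3-\tfrac{24}5\theta^2+O(\theta^4),\qquad\int(p^2+q^2)=4(1-\theta^2)+O(\theta^4). \label{exp}
\end{equation}
Now $M=(2/g)\sqrt{\gamma/b}\int v^2$. In the limit this gives
\[
\frac{M}{\sqrt\gamma}=\frac{8}{g\sqrt3}\left[1-\frac{\theta^2}5+O(\theta^4)\right],\qquad
\nu=\frac{2\int pq}{\int(p^2+q^2)}=\frac{\pi\theta}{2\sqrt2}+O(\theta^3).
\]

For large finite $L$ the symmetric branch persists by the implicit function theorem. Near $b=3$, the Lyapunov--Schmidt reduction gives a scalar equation $\theta\beta_L(\theta,b)=0$, with $\beta_L$ even in $\theta$. The function $\beta_L$ converges with all derivatives, and its limit has $\partial_b\beta\ne0$. There is thus a pitchfork at some $b_L\to3$, and its Taylor coefficients converge to those just found. Let $M_b$ be the norm at this point.

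The stability of the symmetric branch is decided by $\mathcal L_+=\mathcal A-6v^2/g$ and $\mathcal L_-=\mathcal A-2v^2/g$, now acting on functions of any parity. In their quadratic forms, the potential terms involving the range of $\Pi$ are $o(1)$ relative to $\mathcal A$. By the min-max principle their low eigenvalues converge to those of system (\ref{pq}).

Since $\mathcal L_-v=0$ exactly, $\mathcal L_-\ge0$ with kernel spanned by $v$. Since $\mathcal L_+v_Y=0$ exactly, the part of $\mathcal L_+$ even in $x$ has one negative eigenvalue and kernel spanned by $v_Y$. In the part odd in $x$, all the spectrum is positive except possibly one eigenvalue, $b-3+o(1)$. Its eigenfunction is even in $Y$, so it vanishes only when $\beta_L(0,b)=0$. It therefore has the sign of $b-b_L$. Lastly, $dM/d\omega>0$, because $\int v^2\to4$ in $C^1$ as a function of $b$.

We apply two standard criteria for such an $\mathcal L_-$ \cite{GSS}. If $\mathcal L_+$ has one negative eigenvalue and only the translational kernel, and $dM/d\omega>0$, the soliton is orbitally stable. If $\mathcal L_+$ has two negative eigenvalues, it is linearly unstable. The symmetric soliton is thus stable for $M<M_b$ and unstable for $M>M_b$.

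\subsection{The jump of the ground state}

System (\ref{pq}) has the energy
\[
J_b=\int(p'^2+q'^2+bq^2)-\tfrac12N,\qquad N=\int(p^4+6p^2q^2+q^4).
\]
Let $j(b)$ be its infimum at $\int(p^2+q^2)=4$, for $b\ge0$. Among states with $q=0$, the minimum is $-4/3$, attained at $p=\sqrt2S$. Minimizing sequences are compact up to shifts, as in Sec.~II. The function $j$ is continuous, nondecreasing and at most $-4/3$. In the manner of Ref.~\cite{TTV}, define $b_1=\inf\{b:j(b)=-4/3\}$. A minimizer with $q\ne0$ can exist only for $b\le b_1$, since lowering $b$ strictly lowers its energy.

Rescale the branch (\ref{exp}) to norm 4 by $(p,q)\to\kappa\,(p,q)(\kappa Y)$. The result is a constrained critical point of $J_{\hat b}$, with $\hat b=\kappa^2b=3+\frac65\theta^2+O(\theta^4)$. Along it,
\[
\frac{dJ_3}{d\theta}=(3-\hat b)\frac d{d\theta}\int q^2=-\frac{16}5\theta^3+O(\theta^5).
\]
Hence $j(3)<-4/3$, that is, $b_1>3$.

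For 2D ground states we use Eq.~(\ref{scale}) with $\epsilon=gM/8$, so that $\int v^2=4$ and $b=64\gamma/(gM)^2$. Let $L\to\infty$, $M\to0$ and $b\to b_*<\infty$. By Eq.~(\ref{small}), $\int v\mathcal Av$ is bounded, so $\psi\to0$ in $L^2$ and $L^4$. It follows that
\[
\frac g{2\epsilon^3}(E-\lambda_0M)\ge J_{b_*}(p,q)+o(1),
\]
with equality for trial functions having $\psi=0$. Therefore $(p,q)$ converges in $H^1$ to a minimizer of $J_{b_*}$. This has two consequences.

First, a limit of symmetric ground states has $q=0$, so $b_*\ge b_1$. With the first bound in Eq.~(\ref{bounds}), this also shows that $b_1$ is finite.

Second, a limit of asymmetric ground states has $q\ne0$, so $b_*\le b_1$. Otherwise the limit would be $(\sqrt2S,0)$ with $b_*\ge b_1>3$. The identity in Eq.~(\ref{freq}) would give $(\omega+\lambda_0)/\epsilon^2\to1$. Nondegeneracy would then place the states on the symmetric branch of Sec.~IV\,A.

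For an asymmetric sequence, choose $u>\bar u$ in $x>0$, so that $q\ge0$. Positivity of $v$ gives $p\ge q$ in the limit. Hence $\nu\to\frac12\int pq\ge\frac12\int q^2>0$.

Suppose now that, for arbitrarily large $L$, there is an asymmetric ground state of norm $M$ and a symmetric one of norm $M'>M$. By Eq.~(\ref{bounds}), both norms tend to zero and both values of $b$ are bounded. The two consequences give $b_1\le b_*'\le b_*\le b_1$, so $M'\sim M$.

Use each state, renormalized, as a trial function for the other. This shows that $M^{-2}\int u^4$ is nondecreasing in $M$, so $N\le N'$ in the limit. On the other hand, scaling in $Y$ gives $\int(p'^2+q'^2)=N/4$ for a minimizer of $J_{b_1}$. Therefore
\[
N=\tfrac{16}3+4b_1\int q^2>\tfrac{16}3=N',
\]
a contradiction.

The symmetric and asymmetric ground states are thus separated by a single norm $M_1$, at which $b\to b_1$. By compactness and the lower bound on $\nu$, both kinds occur at $M_1$. We have obtained the following.

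\medskip
\textbf{Result 3.} \textit{There are $L_1(D,U_0)$ and $\nu_0>0$ such that, for $L>L_1$, there are norms $M_1<M_b$ with the following properties. A branch of symmetric solitons covers a neighborhood of $[M_1,M_b]$. It is orbitally stable below $M_b$ and linearly unstable above. At $M_b$ it has a subcritical pitchfork, and as $L\to\infty$,}
\begin{equation}
M_b\sim\frac8g\sqrt{\frac\gamma3},\qquad
\frac M{M_b}=1-\left[\frac8{5\pi^2}+o(1)\right]\nu^2+O(\nu^4). \label{sub}
\end{equation}
\textit{All ground states are symmetric for $M<M_1$ and asymmetric for $M_1<M<M_T$, and both kinds exist at $M_1$. The ratio $M_1/M_b$ tends to $\sqrt{3/b_1}<1$, which is independent of $D$ and $U_0$. For $M_1\le M\le M_b$ the asymmetric ground states have $|\nu|\ge\nu_0$. In particular, for $M_1<M<M_b$ a stable symmetric soliton coexists with a stable set of asymmetric ones.}

\medskip
For comparison, the VA of Ref.~\cite{MMT}, at a fixed tunneling coefficient, gives $M/M_b=1-\nu^2/4+O(\nu^4)$ in our notation. It has the right sign for a broad barrier, but the exact limiting coefficient is $8/(5\pi^2)\approx0.162$.

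\section{Conclusions}

We have proved that the type of the SSB of 2D solitons in the double channel depends on the barrier, for every depth and width of the channels. A broad barrier gives the subcritical bifurcation and bistability predicted in Ref.~\cite{MMT}, with the coefficients (\ref{sub}) and a single symmetry-breaking jump of the ground state. A thin barrier gives a supercritical bifurcation at the norm (\ref{Mc}), followed by one continuous pair of ground states up to the collapse threshold. Changing the distance between the channels is therefore enough to switch between abrupt and gradual symmetry breaking.

The proofs do not give numerical values of $L_0$ and $L_1$. The small parameter for thin barriers is $1/k_L$, so the approach to Eq.~(\ref{Mc}) may be slow. It remains open where the type changes, and whether it does so at a single tricritical point.

\end{document}
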